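\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\mad}{mad}
\newcommand{\so}{\chi_{\rm so}}

\begin{document}

\centerline{\large\bf STRONG ODD SIX-COLORINGS OF SPARSE GRAPHS}
\vskip .5in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip

\noindent
A proper coloring of a graph is strong odd if every color that appears in the neighborhood of a vertex appears there an odd number of times. We show that every graph of maximum average degree less than $18/7$ has a strong odd coloring with six colors. The constant $18/7$ is best possible. This confirms a conjecture of Choi and Chu, which was previously known for graphs of maximum degree at most three. In particular, six colors suffice for all planar graphs of girth at least nine.

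\section{Introduction}

We consider finite simple graphs. A \emph{strong odd coloring} of a graph $G$ is a proper coloring in which, for every vertex $v$ and every color, the number of neighbors of $v$ with that color is zero or odd. The least number of colors in such a coloring is denoted by $\so(G)$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2|E(H)|/|V(H)|$ over all non-null subgraphs $H$ of $G$. Our main result was conjectured by Choi and Chu~\cite[Conjecture~7.2]{CC}.

\begin{theorem}\label{main}
If $G$ is a graph with $\mad(G)<18/7$, then $\so(G)\le 6$.
\end{theorem}

Strong odd colorings were introduced by Kwon and Park~\cite{KP}. They lie between the odd colorings of Petru\v{s}evski and \v{S}krekovski~\cite{PS} and colorings of the square of a graph. Kwon and Park bounded $\so$ for graphs of small maximum average degree in terms of the maximum degree. Bounds that do not depend on the maximum degree were found by Caro, Petru\v{s}evski, \v{S}krekovski and Tuza~\cite{CPST} for planar graphs, and by Pilipczuk~\cite{Pil} for every class of bounded expansion. Choi and Chu~\cite{CC} asked for the exact thresholds
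$$m_c:=\inf\{\mad(G):\so(G)\ge c+1\},$$
and showed that $m_5=7/3$. They pointed out that Theorem~\ref{main} holds for graphs of maximum degree at most three, because Havet~\cite{Hav} proved that the square of such a graph is $6$-choosable when $\mad(G)<18/7$.

The following example is also from~\cite{CC}. Take two cycles of length four that share one vertex, and join the two vertices opposite to the shared one. This graph has maximum average degree $18/7$, and every strong odd coloring gives its seven vertices distinct colors. Thus Theorem~\ref{main} shows that $m_6=18/7$.

The difficulty in the general case comes from vertices of large degree. Such a vertex may already see all five colors other than its own, and then it is impossible to color exactly one more of its neighbors. We therefore color several neighbors at the same time. The main tool is Lemma~\ref{orient}, which says that a vertex can be satisfied, whatever its degree, as soon as all but one of its neighbors have two colors to choose from.

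In Section~\ref{sec:partial} we prove three lemmas about extending partial colorings. In Section~\ref{sec:structure} we use them to describe a minimum counterexample. Section~\ref{sec:proof} completes the proof of Theorem~\ref{main} by discharging, and Section~\ref{sec:conseq} applies it to graphs on surfaces.

\section{Partial Colorings}\label{sec:partial}

This section sets up the terminology for extending a coloring a few vertices at a time. There are always six colors. A \emph{$k$-vertex} is a vertex of degree $k$, and a \emph{leaf} is a $1$-vertex.

\begin{definition}
A \emph{partial coloring} of a graph is a proper coloring of an induced subgraph. A color is \emph{present} at a vertex $u$ if it is used on a neighbor of $u$. If $u$ is colored, then a color is \emph{absent} at $u$ if it is neither present at $u$ nor used on $u$. A vertex, colored or not, is \emph{content} if every color present at it is used on an odd number of its neighbors. A partial coloring is \emph{admissible} if all vertices are content.
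\end{definition}

An admissible coloring of all the vertices is a strong odd coloring. At a content vertex the number of present colors has the same parity as the number of colored neighbors. In particular, if a content vertex has exactly two colored neighbors, then their colors differ.

Suppose that in an admissible coloring at most five colors are used within distance two of an uncolored vertex $v$. Giving $v$ a color not among them keeps the coloring admissible. We call this coloring $v$ \emph{greedily}.

\begin{definition}
Let $x$ be a neighbor of $u$ of degree at most two. If $x$ is a $2$-vertex, then its other neighbor is its \emph{successor} and is denoted by $x^+$; the vertex $u$ will be clear from the context. We say that $x$ is a \emph{long} neighbor of $u$ if $x$ and $x^+$ are both $2$-vertices.

Given a partial coloring in which $u$ is colored, let $L_u(x)$ be the set of colors not used on $u$, on $x^+$, or on a neighbor of $x^+$ other than $x$. If $x$ is a leaf, then only the color of $u$ is excluded.
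\end{definition}

Thus $|L_u(x)|\ge2$ if $x^+$ has degree at most three, and $|L_u(x)|\ge3$ if $x$ is long. The next statement is immediate from the definitions, and we use it without reference.

\begin{proposition}
In an admissible coloring let $u$ be colored, and let $X$ be an independent set of uncolored neighbors of $u$ of degree at most two. Give each $x\in X$ a color from $L_u(x)$, using distinct colors on vertices with the same successor. Then the new coloring is proper, and every vertex other than $u$ is content.
\end{proposition}

The following three lemmas give ways of making $u$ content as well.

\begin{lemma}\label{pair}
Let $u$ be a colored vertex at which $m$ colors are present, and let $L_1,L_2$ be sets of colors not containing the color of $u$. Suppose that $|L_1|+|L_2|\ge7$, or that $|L_1|+|L_2|=6$ and $m\ne4$. Then there are $\alpha_1\in L_1$ and $\alpha_2\in L_2$ that are either equal and present at $u$, or distinct and both absent at $u$.
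\end{lemma}

\begin{proof}
Suppose that there are no such colors. Let $s=|L_1|+|L_2|$, let $a=5-m$, and let $A_i$ be the set of absent colors in $L_i$. No present color lies in both $L_1$ and $L_2$, and so
$$|A_1|+|A_2|\ge s-m=a+s-5\ge a+1.$$
As $|A_i|\le a$, both sets are nonempty. Hence they consist of the same single color. Now $a\ge1$ and $2\ge a+s-5$, which gives $s=6$ and $m=4$, a contradiction.
\end{proof}

The next proof is the standard argument for orienting a graph with prescribed in-degree parities.

\begin{lemma}\label{orient}
Let $\alpha_0$ be a color, and let $L_1,\dots,L_k$ be sets of at least two colors each. Then we can choose $\alpha_i\in L_i$ for $i=1,\dots,k$ so that every color in the sequence $\alpha_0,\alpha_1,\dots,\alpha_k$ occurs in it an odd number of times.
\end{lemma}

\begin{proof}
We may assume that $|L_i|=2$, and we regard the sets $L_i$ as the edges of a multigraph whose vertices are the colors. Given an orientation, let the \emph{load} of a color be its in-degree, increased by one for $\alpha_0$. We need an orientation in which every load is zero or odd. Consider a component $K$; its total load does not depend on the orientation. Reversing every edge of a path, directed or not, changes the parity of the load at its two ends and nowhere else. So if the total load has the same parity as $|V(K)|$, then all loads in $K$ can be made odd.

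Suppose that the parities differ. If $K$ has one vertex, then its load is zero. Otherwise let $r\ne\alpha_0$ be a leaf of a spanning tree of $K$, and direct all edges at $r$ away from $r$. Then $r$ has load zero, $K\setminus r$ is connected, and the total load of its vertices has the same parity as $|V(K)|-1$. By reversing paths in $K\setminus r$ we make all their loads odd.
\end{proof}

\begin{lemma}\label{exchange}
In an admissible coloring let $u$ be colored, and let $x$ be an uncolored neighbor of $u$ of degree at most two with $|L_u(x)|\ge3$. Let $x'$ be a colored long neighbor of $u$, neither equal nor adjacent to $x^+$, whose color $\delta$ is used on no other neighbor of $u$. Then we can color $x$, possibly recoloring $x'$, so as to obtain an admissible coloring, unless $|L_u(x)|=3$, $\delta\in L_u(x)$ and five colors are present at $u$.
\end{lemma}

\begin{proof}
We may assume that all colors in $L_u(x)$ are present at $u$, since otherwise we give $x$ an absent one. Let $A=L_u(x')\setminus\{\delta\}$, so that $|A|\ge2$. If $A$ meets $L_u(x)$, then we give $x$ and $x'$ the same color from the intersection. Otherwise $A$ and $L_u(x)$ partition the five colors not used on $u$. Hence $|L_u(x)|=3$ and $\delta\in L_u(x)$. If some color is absent at $u$, then it belongs to $A$; we give it to $x'$ and give $\delta$ to $x$.
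\end{proof}

\section{A Minimum Counterexample}\label{sec:structure}

From here until the end of Section~\ref{sec:proof}, $G$ is a counterexample to Theorem~\ref{main} with as few vertices as possible. It is connected and has at least seven vertices. The restrictions on $G$ in this section are proved by constructing a strong odd coloring of $G$ when they fail.

Let $D,R$ be disjoint sets of vertices with $D\ne\emptyset$ such that
\begin{itemize}
\item every vertex of $D$ has at most one neighbor outside $D\cup R$, and
\item every neighbor of a vertex of $R$ is a $2$-vertex.
\end{itemize}
Take a strong odd coloring of $G\setminus D$ and uncolor $R$. The result is admissible, because every vertex that lies in $D$ or has a neighbor in $R$ has at most one colored neighbor. Its set of uncolored vertices is $D\cup R$. We call this operation \emph{clearing} $(D,R)$, or clearing $D$ if $R=\emptyset$.

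\subsection{Threads}

\begin{claim}\label{leaf}
The neighbor of a leaf has even degree at least six. If $ux_1x_2x_3$ is a path and $x_1,x_2,x_3$ are $2$-vertices, then $\deg(u)\ge5$.
\end{claim}

\begin{proof}
Clear a leaf. No color is absent at its neighbor, or we could use that color on the leaf. So five colors are present there, and the first assertion follows by parity. For the second, if $\deg(u)\le4$, then we clear $\{x_1,x_2\}$ and color $x_1$ and then $x_2$ greedily.
\end{proof}

A \emph{$k$-thread}, where $k\ge1$, is a walk whose $k$ internal vertices are distinct $2$-vertices, whose edges are distinct, and whose ends have degree at least three. It is \emph{closed} if its ends coincide and \emph{open} otherwise. We identify a thread with its reverse. By Claim~\ref{leaf} every $2$-vertex lies on exactly one thread, and every thread has at most three internal vertices.

\begin{claim}\label{closed}
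The end $u$ of a closed thread has degree at least six. If the thread is a $3$-thread, then no neighbor of $u$ outside the thread is a leaf or a long neighbor.
\end{claim}

\begin{proof}
Clear the internal vertices, and let $x,y$ be the two adjacent to $u$. It suffices to color $x$ and $y$ with distinct colors so that $u$ is content, since a middle vertex can then be colored greedily. So at most one color is absent at $u$, and $\deg(u)\ge6$. Suppose that $u$ has a leaf or long neighbor $x'$ outside the thread, with color $\delta$. As $|L_u(x')|\ge3$, there is a present color $\gamma\ne\delta$ in $L_u(x')$. Give $\gamma$ to $x'$ and $x$, and give $\delta$ to $y$.
\end{proof}

\begin{definition}
A vertex is \emph{soft} if it has degree three, or if it has degree four or five and at least two long neighbors. A $4$-vertex that is not soft is \emph{medium}, and a vertex of degree at least five that is not soft is \emph{hard}.
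\end{definition}

\begin{claim}\label{soft}
In an admissible coloring let $u$ be a colored soft vertex whose only uncolored neighbor is a long neighbor $x$. Then we can color $x$, recoloring at most one other long neighbor of $u$, so as to obtain an admissible coloring.
\end{claim}

\begin{proof}
We may assume that no color in $L_u(x)$ is absent, and so at least three colors are present at $u$. Thus $u$ has three or four colored neighbors, and by parity their colors are distinct. One of them is long, and no thread at $u$ is closed by Claim~\ref{closed}. Hence Lemma~\ref{exchange} applies.
\end{proof}

\begin{claim}\label{ends}
If one end of a $2$-thread is soft, then the other is hard. Both ends of a $3$-thread are hard.
\end{claim}

\begin{proof}
By Claim~\ref{closed} we need only consider open threads. Let $uxyw$ be a $2$-thread with $u$ soft and $w$ not hard, and clear $\{x,y\}$. Color $y$ greedily if $w$ is medium, and by Claim~\ref{soft} at $w$ if $w$ is soft. Then color $x$ by Claim~\ref{soft} at $u$.

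If $ux_1x_2x_3w$ is a $3$-thread and $u$ is not hard, then $u$ is soft by Claim~\ref{leaf}. Clear $\{x_1,x_2\}$, color $x_1$ by Claim~\ref{soft}, and color $x_2$ greedily.
\end{proof}

\subsection{Vertices of Degree Three}

\begin{definition}
A $3$-vertex is \emph{weak} if at least two of its neighbors are $2$-vertices, and \emph{full} if all three are. Two weak vertices joined by a $1$-thread are \emph{partners}. We define the \emph{share} $\beta(v)$ of a $3$-vertex $v$ as follows. If $v$ is not weak, or has a neighbor of degree at least four, then $\beta(v)=2$. Otherwise $\beta(v)$ is given by the table.
\begin{center}
\begin{tabular}{l|cc}
 & $v$ has no partner & $v$ has a partner\\ \hline
$v$ is not full & $3/2$ & $1$\\
$v$ is full & $1$ & $1/2$
\end{tabular}
\end{center}
\end{definition}

\begin{claim}\label{onethree}
A $3$-vertex $v$ with no neighbor of degree at least four is an end of at most one $1$-thread whose other end is a $3$-vertex.
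\end{claim}

\begin{proof}
Suppose that $vx_1w_1$ and $vx_2w_2$ are two such threads, and let $z$ be the third neighbor of $v$. Clear $\{v,x_1,x_2\}$. The colored vertices within distance two of $v$ are among $w_1,w_2,z$ and at most two other neighbors of $z$, so we can color $v$ greedily. If $w_1\ne w_2$, then we color $x_1,x_2$ by Lemma~\ref{orient}, applied to the color of $z$ and the sets $L_v(x_i)$. If $w_1=w_2$, then $L_v(x_1)=L_v(x_2)$ has size at least three, and we use two distinct colors from it other than the color of $z$.
\end{proof}

\begin{claim}\label{full}
Let $v$ be a full vertex.
\begin{enumerate}
\item[{\rm(1)}] No vertex is joined to $v$ by three $1$-threads.
\item[{\rm(2)}] If $v$ has a partner, then $v$ is not an end of a $2$-thread.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that the neighbors $x,y,z$ of $v$ are all adjacent to $u\ne v$. Take a strong odd coloring of $G\setminus\{v,y,z\}$, give $y$ and $z$ the color of $x$, and give $v$ a color used on neither $u$ nor $x$. This proves (1).

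For (2), suppose that $x$ is a long neighbor of $v$, and let $r$ be the internal vertex of the thread to the partner. Clear $(\{r,x\},\{v\})$, and color $v,r,x$ greedily in this order. At its turn each has at most five colored vertices within distance two.
\end{proof}

\subsection{Free Neighbors}

We now single out neighbors of a vertex $u$ that can be given two options regardless of the color of $u$.

\begin{definition}
Let $\deg(u)\ge4$. A neighbor $x$ of $u$ of degree two is \emph{free} if
\begin{enumerate}
\item[(F1)] $x$ lies on a $2$-thread from $u$ to a medium vertex, or
\item[(F2)] $x$ lies on a closed $3$-thread, or
\item[(F3)] $x^+$ is a $3$-vertex with $\beta(x^+)\le1$.
\end{enumerate}
If (F3) holds and $x^+$ is not full, then the neighbors of $x^+$ are $x$, a $3$-vertex, and the internal vertex of the thread from $x^+$ to its partner. We call the last of these the \emph{link} of $x$.

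For a set $F$ of free neighbors of $u$, let $R(F)$ consist of the successors of members of $F$ that are full. Let $D(F)$ consist of the members of $F$, their remaining successors, and their links. A successor is \emph{shared} if it is the successor of two members of $F$.
\end{definition}

Every vertex of $D(F)$ has at most one neighbor outside $D(F)\cup R(F)$. The set $D(F)\cup R(F)$ contains neither $u$ nor any neighbor of $u$ outside $F$, and $F$ is independent; here we use that the thread in (F1) is open by Claim~\ref{closed}. A shared successor is either full or the middle vertex of a closed $3$-thread. By Claim~\ref{full}(1) it is the successor of only two members of $F$.

\begin{claim}\label{prepare}
Let $F$ be a set of free neighbors of $u$, and consider an admissible coloring in which $u$ is colored and $D(F)\cup R(F)$ is uncolored. Then the unshared successors and the links of the members of $F$ can be colored greedily. Afterwards there are two-element subsets of the sets $L_u(x)$, $x\in F$, that are disjoint for vertices with the same successor. Once $F$ has been colored admissibly, the shared successors can be colored greedily.
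\end{claim}

\begin{proof}
First color the unshared successors, in any order. Besides $u$, the colored vertices within distance two of $x^+$ are among the following:
\begin{itemize}
\item in case (F1), the medium end and its three other neighbors;
\item in case (F2), the third internal vertex of the thread;
\item if $x^+$ is full, its two other neighbors and one further neighbor of each;
\item otherwise, the partner of $x^+$, the neighbor of $x^+$ of degree three, and the two other neighbors of that vertex.
\end{itemize}
Next color the links. The colored vertices within distance two of the link of $x$ are among $x^+$, its neighbor of degree three, its partner, and two other neighbors of the partner. Each count is at most five.

Now $|L_u(x)|\ge2$ for every $x\in F$. If $x^+$ is shared, then it is uncolored and has at most one colored neighbor, so $|L_u(x)|\ge4$. This gives the required subsets. Finally, a shared successor has at most five other vertices within distance two.
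\end{proof}

We refer to the first step of Claim~\ref{prepare} as \emph{preparing} $F$.

\begin{claim}\label{fewfree}
A vertex $u$ of degree $d\ge4$ has at most $d-2$ free neighbors.
\end{claim}

\begin{proof}
Suppose that $F$ is a set of $d-1$ free neighbors. Clear $(D(F),R(F))$ and prepare $F$. Color $F$ by Lemma~\ref{orient}, applied to the color of the remaining neighbor of $u$ and the subsets from Claim~\ref{prepare}. Then color the shared successors.
\end{proof}

\begin{definition}
A neighbor of a hard vertex $u$ is \emph{costly} if it is a leaf, or lies on an open $3$-thread, or lies on a $2$-thread from $u$ to a soft vertex.
\end{definition}

\begin{claim}\label{costly}
Let $x$ be a costly neighbor of a hard vertex $u$.
\begin{enumerate}
\item[{\rm(1)}] No other neighbor of $u$ is costly or of type {\rm(F1)}.
\item[{\rm(2)}] If $\deg(u)=5$ or $x$ is a leaf, then $u$ has no neighbor of type {\rm(F3)}.
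\item[{\rm(3)}] If $\deg(u)=6$, then no other neighbor of $u$ is long. If $\deg(u)=8$ and $x$ is a leaf, then some other neighbor of $u$ is not long.
\end{enumerate}
\end{claim}

\begin{proof}
Let $D_x=\{x\}$ if $x$ is a leaf, and let $D_x=\{x,x^+\}$ otherwise. While $D_x$ is uncolored we have $|L_u(x)|\ge4$, and $|L_u(x)|=5$ for a leaf. We shall color $x^+$ last. This can be done greedily if $x$ lies on a $3$-thread, and by Claim~\ref{soft} if it lies on a $2$-thread.

Suppose that $y$ is another costly neighbor. Clear $D_x\cup D_y$ and color $x,y$ by Lemma~\ref{pair}. If $x^+$ and $y^+$ are adjacent to the same soft vertex $w$, then at most three colors are present at $w$, and we color these two long neighbors of $w$ by Lemma~\ref{pair}. Otherwise we color the successors one at a time as described above.

Next suppose that $y$ is a free neighbor that violates (1) or (2). Clear $(D_x\cup D(\{y\}),R(\{y\}))$ and prepare $\{y\}$. If $y$ is of type (F1) or $x$ is a leaf, then $|L_u(x)|+|L_u(y)|\ge7$. Otherwise $\deg(u)=5$, the sum is at least six, and at most three colors are present at $u$. In either case we color $x,y$ by Lemma~\ref{pair}, and then color $x^+$.

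For (3), clear $D_x$. All colors in $L_u(x)$ are present at $u$, and so by parity five colors are present. If $\deg(u)=6$, then each of them is used on exactly one neighbor, and if $\deg(u)=8$, then at least one is. If (3) fails, such a neighbor can be chosen to be long, and Lemma~\ref{exchange} lets us color $x$.
\end{proof}

\begin{claim}\label{six}
A $6$-vertex $u$ with a neighbor $x$ of type {\rm(F1)} has at most four long neighbors.
\end{claim}

\begin{proof}
Suppose that four of the five neighbors other than $x$ are long. Clear $\{x,x^+\}$ and color $x^+$ greedily. All colors in $L_u(x)$ are present at $u$, so three or five colors are present. If there are three, then two of them are used on just one neighbor each, and one of these two neighbors is long. If there are five, then the four long neighbors have colors that are not repeated on any neighbor of $u$, and when $|L_u(x)|=3$ one of these colors lies outside $L_u(x)$. In both cases Lemma~\ref{exchange} applies.
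\end{proof}

\begin{claim}\label{half}
Let $u$ be a $4$-vertex with a long neighbor $y$ and a neighbor $x$ of type {\rm(F3)} such that $\beta(x^+)=1/2$. Then $y$ is not free, and some neighbor of $u$ is not a $2$-vertex.
\end{claim}

\begin{proof}
The vertex $v=x^+$ is full. Let its neighbors be $x,r,z$, where $r$ lies on the thread to its partner. If $y$ is free, then clear $(\{x,r,y,y^+\},\{v\})$ and color $y^+$ greedily. If instead all neighbors of $u$ are $2$-vertices, then clear $(\{x,r,y\},\{u,v\})$ and color $u$ greedily. In either case color $v$ greedily, so that only $x,r,y$ remain uncolored.

Let $\zeta$ be the color of $z$, and recall that $|L_v(r)|\ge2$. If $L_v(r)$ contains two colors other than $\zeta$, let $A$ be the set of colors not used on $u,v,z$. Otherwise $L_v(r)=\{\zeta,\gamma\}$ for some $\gamma$, and we let $A$ be the set of colors other than $\gamma$ not used on $u,v$. Then $|A|\ge3$. Whichever color of $A$ is given to $x$, we can color $r$ from $L_v(r)$ so that the colors of $x,r,z$ are all distinct or all equal. Two colors are present at $u$, so we may color $x,y$ by Lemma~\ref{pair} applied to $A$ and $L_u(y)$, and then color $r$.
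\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We now show that the claims of Section~\ref{sec:structure} force the average degree of $G$ to be at least $18/7$.

\subsection{Costs}

For every vertex $u$ of degree at least three and every neighbor $x$ of $u$ we define the \emph{cost} of $x$ to $u$. If $x$ is a $2$-vertex, then we also say that $u$ \emph{pays} this amount for the thread containing $x$. The end of a closed thread pays twice.
\begin{enumerate}
\item[(C1)] A leaf costs $11$.
\item[(C2)] Each end of a $3$-thread pays $6$.
\item[(C3)] For a $2$-thread, a soft end and a hard end pay $1$ and $7$, and a medium end and a hard end pay $7/2$ and $9/2$, respectively. Two medium ends or two hard ends pay $4$ each.
\item[(C4)] For a $1$-thread, if exactly one end $v$ is weak, then $v$ pays $\beta(v)$ and the other end pays $4-\beta(v)$. An end of degree four and an end of degree at least five pay $3/2$ and $5/2$, respectively. In all other cases each end pays $2$.
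\item[(C5)] If $u,x$ are adjacent, $\deg(x)\in\{3,4\}$ and $\deg(u)>\deg(x)$, then $x$ costs $1$ to $u$, and $u$ costs $-1$ to $x$. All other costs are zero.
\end{enumerate}
By Claim~\ref{ends} rule (C3) covers every $2$-thread. Let $c(u)$ be the total cost of the neighbors of $u$, and let $n_k$ be the number of $k$-vertices. The payments for a $k$-thread add up to $4k$, and so
\begin{equation}\label{total}
\sum_{\deg(u)\ge3}c(u)=11n_1+4n_2=-\sum_{\deg(u)\le2}(7\deg(u)-18).
\end{equation}
We shall prove that $c(u)\le7\deg(u)-18$ whenever $\deg(u)\ge3$. Note that if $\deg(u)\ge4$, then a neighbor that is neither a leaf nor long costs at most $7/2$, and at most $5/2$ unless it is of type (F3).

\begin{claim}\label{c3}
If $\deg(u)=3$, then $c(u)\le3$.
\end{claim}

\begin{proof}
By Claims~\ref{leaf} and~\ref{ends} the only positive costs come from $1$-threads and $2$-threads, and $u$ pays $1$ for each of the latter. Suppose that $u$ is not weak. Then it pays for at most one thread. If this is a $1$-thread to a weak vertex $v$, then $\beta(v)\ne1/2$ by Claim~\ref{onethree}, and so $c(u)\le3$. If $u$ is weak and has a neighbor of degree at least four, then $c(u)\le2+2-1$.

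Now let $\beta(u)<2$. If $u$ has no partner, then it pays at most $\beta(u)$ for each thread, which is at most $3$ in total. If it has a partner, then by Claim~\ref{onethree} exactly one $1$-thread leads to a partner. Using Claim~\ref{full}(2) we get $c(u)\le2+1$ if $u$ is not full, and $c(u)\le2+\frac12+\frac12$ if it is.
\end{proof}

\subsection{Vertices of Degree Four}

\begin{claim}\label{c4}
If $\deg(u)=4$, then $c(u)\le10$.
\end{claim}

\begin{proof}
Suppose that $c(u)>10$. If $u$ were soft, then $c(u)\le1+1+\frac72+\frac72$. So $u$ is medium and has at most one long neighbor. The table lists the possible neighbors $x$ of $u$, and defines which of them we call \emph{tied}.
\begin{center}
\begin{tabular}{l|l|c}
 & neighbor $x$ & cost\\ \hline
free & on a $2$-thread to a medium vertex & $4$\\
free & on a $1$-thread to a $3$-vertex with $\beta\le1$ & $3$ or $7/2$\\
tied & on a $2$-thread to a hard vertex & $7/2$\\
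tied & on a $1$-thread to a $3$-vertex with $\beta\ge3/2$ & $2$ or $5/2$\\
 & on a $1$-thread to a $4$-vertex & $2$\\
 & on a $1$-thread to a vertex of degree at least five & $3/2$\\
 & of degree three, four, at least five & $1,\ 0,\ -1$
\end{tabular}
\end{center}
Call a neighbor \emph{good} if it is free or tied. Since $c(u)>4+2+2+2$, at least two neighbors are good. By Claim~\ref{half} any two neighbors together cost at most $7$. Two tied neighbors cost at most $6$, and three cost at most $17/2$.

In each case below we choose a neighbor $t$ of $u$, let $X$ be the set of the other three neighbors, and let $F$ be the set of free members of $X$. Let $s$ be the number of tied members of $X$. Their successors have degree at most three and do not belong to $D(F)\cup R(F)$.

If exactly three neighbors are good, let $t$ be the fourth. If all four are good, let $t$ be one of two tied neighbors with the same successor if there are such, and let $t$ be arbitrary otherwise. These choices are treated in Cases 1 and 2.

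\medskip\noindent
{\bf Case 1.} \emph{All members of $X$ are good, and its tied members have distinct successors.}

The members of $X$ cost at most $21/2$ in total, and so $\deg(t)\le4$. If $\deg(t)=4$, then they cost more than $10$, so $s\le1$. If $\deg(t)=3$, then they cost more than $9$, so $s\le2$. Hence $\deg(t)+s\le5$ in all cases.

Clear $(\{u\}\cup X\cup D(F),R(F))$. The colored vertices within distance two of $u$ are among $t$, its other neighbors, and the successors of the tied members of $X$. Thus we can color $u$ greedily. Prepare $F$ and color $X$ by Lemma~\ref{orient}, using the color of $t$, the subsets from Claim~\ref{prepare}, and the sets $L_u(x)$ for tied $x$. Finally color the shared successors. This is a contradiction.

\medskip\noindent
{\bf Case 2.} \emph{All members of $X=\{x_1,x_2,x_3\}$ are good, and $x_1,x_2$ are tied and have the same successor $v$.}

Here $v$ is a $3$-vertex that is not full. If $t$ were good, then by its choice all four neighbors would be tied and lie on $1$-threads, giving $c(u)\le10$. So $t$ is not good and costs at most $2$. Since $x_1,x_2$ cost at most $5$ together and $x_3$ costs at most $4$, the inequality $c(u)>10$ gives the following.
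\begin{itemize}
\item The vertex $t$ costs more than $1$, so it is a $2$-vertex with $\deg(t^+)\ge4$.
\item We have $\beta(v)=3/2$, so the third neighbor $z$ of $v$ is a $3$-vertex.
\item The vertex $x_3$ costs at least $7/2$, so it is long or its successor is full. If $\deg(t^+)\ge5$, then $x_3$ costs $4$ and is free.
\end{itemize}
Let $T=\{t\}$ if $\deg(t^+)=4$, and let $T=\emptyset$ otherwise. Clear $(\{u,v\}\cup X\cup T\cup D(F),R(F))$. Apart from $u,v$ and neighbors of $u$, only $x_3^+$ can be uncolored, and only if $x_3$ is free. In that event $x_3^+$ has no neighbor of degree three. Since $z$ is not full, it is not the successor of any neighbor of $u$. It follows that $z$ and its two neighbors other than $v$ are colored, and their three colors are distinct.

At most two colored vertices lie within distance two of $u$. They are among $t^+,x_3^+$ if $T\ne\emptyset$, and they are $t,t^+$ otherwise. So we can color $u$ greedily with one of the three colors just found. Color $T$ greedily and prepare $F$. As $v$ is uncolored, $L_u(x_1)=L_u(x_2)$ has size at least four. Color $X$ by Lemma~\ref{orient}, using the color of $t$, two disjoint two-element subsets of $L_u(x_1)$, and $L_u(x_3)$. By the choice of the color of $u$, at most five colors are used within distance two of $v$. So $v$ can be colored greedily, a contradiction.

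\medskip\noindent
{\bf Case 3.} \emph{Exactly two neighbors $x_1,x_2$ of $u$ are good.}

The other two cost more than $3$ together. Hence both are $2$-vertices, and we can name them $h,t$ so that $w=h^+$ is a $4$-vertex. As $x_1,x_2$ cost more than $6$ together, $s\le1$. If $\deg(t^+)\ge5$, then they cost more than $13/2$, and we claim that $s=0$. Indeed, a tied one among them would have to be long and the other would cost $7/2$, contrary to Claim~\ref{half}.

Define $T$ as in Case 2, and clear $(\{u\}\cup X\cup T\cup D(F),R(F))$. By the bounds on $s$, at most two colored vertices other than $w$ lie within distance two of $u$, and at most one does if $t^+=w$.

Assume first that no $2$-thread joins $u$ to $w$. Then all neighbors of $w$ other than $h,t$ are colored. If $t^+=w$, then two colors are present at $w$; otherwise one or three are. Unless only one is present, the preceding count lets us color $u$ greedily with a color present at $w$, and we do so. If only one is present, we color $u$ greedily with any available color. Color $T$ greedily and prepare $F$. Now at most four colors are used on $u$, $w$ and the neighbors of $w$, and so $|L_u(h)|\ge2$. Hence Lemma~\ref{orient} lets us color $X$, a contradiction.

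We may therefore assume that $ux_1yw$ is a $2$-thread. Then $x_1$ is free by Claim~\ref{ends}, and $y$ is uncolored. Color $u$ and then $T$ greedily, and prepare $F\setminus\{x_1\}$. Since $w$ has only two colored neighbors, $L_u(h)$ has a two-element subset $A$. Since $y$ is uncolored, $|L_u(x_1)\setminus A|\ge2$. Color $h,x_1,x_2$ by Lemma~\ref{orient}, using the color of $t$ and the sets $A$, $L_u(x_1)\setminus A$ and $L_u(x_2)$. The color of $A$ not given to $h$ is not used within distance two of $y$. Giving it to $y$ completes a strong odd coloring of $G$, a contradiction.
\end{proof}

\subsection{Vertices of Larger Degree}

\begin{claim}\label{c5}
If $\deg(u)=5$, then $c(u)\le17$.
\end{claim}

\begin{proof}
By Claim~\ref{leaf} no neighbor of $u$ is a leaf. If $u$ is soft, then $c(u)\le2+3\cdot\frac72$. So let $u$ be hard; it then has at most one long neighbor. If there is a costly one, then $c(u)\le7+4\cdot\frac52=17$ by Claim~\ref{costly}(2). Otherwise we use that $u$ has at most three free neighbors, by Claim~\ref{fewfree}. If one is of type (F1), then $c(u)\le\frac92+2\cdot\frac72+2\cdot\frac52<17$. If none is, then $c(u)\le4+3\cdot\frac72+\frac52=17$.
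\end{proof}

\begin{claim}\label{c6}
If $\deg(u)=d\ge6$, then $c(u)\le7d-18$.
\end{claim}

\begin{proof}
Assume first that $u$ is the end of a closed $3$-thread. By Claim~\ref{closed} we have $c(u)\le12+\frac72(d-2)$, which suffices for $d\ge7$. If $d=6$, then by Claim~\ref{fewfree} at most two neighbors outside the thread are free, and $c(u)\le12+2\cdot\frac72+2\cdot\frac52=24$. So we may assume that there is no closed $3$-thread at $u$.

Assume next that $u$ has a costly neighbor $x$. By Claim~\ref{costly}(1) every other neighbor costs at most $4$. If $x$ is not a leaf, then $c(u)\le4d+3$, which suffices for $d\ge7$. For $d=6$, Claims~\ref{fewfree} and~\ref{costly}(3) give $c(u)\le7+4\cdot\frac72+\frac52<24$. If $x$ is a leaf, then $d$ is even and $c(u)\le4d+7$, which suffices for $d\ge10$. Parts (2) and (3) of Claim~\ref{costly} give $c(u)\le11+6\cdot4+\frac52<38$ for $d=8$, and $c(u)\le11+5\cdot\frac52<24$ for $d=6$.

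Finally, assume that $u$ has no costly neighbor. Let $a$ be the number of neighbors of type (F1). These cost $9/2$ each and the others cost at most $4$, so $c(u)\le4d+a/2$. By Claim~\ref{fewfree} we have $a\le d-2$, and so we are done unless $d=6$ and $a\ge1$. In that case at least two neighbors are not long, by Claim~\ref{six}. If $a\le2$, then $c(u)\le24+1-\frac12-\frac12=24$. If $a\in\{3,4\}$, then one of those two neighbors is not free, by Claim~\ref{fewfree}, and $c(u)\le24+2-\frac12-\frac32=24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Claims~\ref{c3}--\ref{c6} and equation~\eqref{total} show that $\sum_{u\in V(G)}(7\deg(u)-18)\ge0$. Thus the average degree of $G$ is at least $18/7$, contrary to $\mad(G)<18/7$.
\end{proof}

\section{A Consequence for Graphs on Surfaces}\label{sec:conseq}

Euler's formula turns Theorem~\ref{main} into a statement about girth.

\begin{corollary}
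Every planar or projective-planar graph of girth at least nine has a strong odd $6$-coloring. So does every graph of girth at least ten that embeds in the torus or the Klein bottle.
\end{corollary}

\begin{proof}
Let $G$ have girth at least $g$ and Euler genus at most $\gamma$, where $(g,\gamma)$ is $(9,1)$ or $(10,2)$. Suppose that $\mad(G)\ge18/7$, and let $H$ be a minimal subgraph of average degree at least $18/7$. Then $H$ is connected and has minimum degree at least two. It has a $2$-cell embedding in a surface of Euler genus at most $\gamma$, in which every facial walk has length at least $g$. Hence
$$|E(H)|\le\frac{g}{g-2}\,(|V(H)|-2+\gamma)<\frac97\,|V(H)|,$$
a contradiction. So $\mad(G)<18/7$, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
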